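\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{nummer}{ }[section]
\newtheorem*{mainthm}{\sc Main Theorem}
\newtheorem{prp}[nummer]{\sc Proposition}
\newtheorem{lem}[nummer]{\sc Lemma}
\newtheorem{cor}[nummer]{\sc Corollary}
\newtheorem{fct}[nummer]{\sc Fact}
\newtheorem{defi}[nummer]{\sc Definition}
\renewcommand{\qedsymbol}{$\dashv$}

\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pw}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\non}{\operatorname{non}}
\newcommand{\spl}{\operatorname{split}}
\newcommand{\suc}{\operatorname{succ}}

\begin{document}

\begin{center}
{\Large\sc There may be no measure-converging filters}
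\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small {\bf Abstract.}
A filter on $\omega$ is measure-converging if every sequence of random variables that converges in probability converges to the same limit almost surely along the filter. We prove that the Miller model contains no such filter. This solves Problem~538Z of Fremlin's \emph{Measure Theory}. The same conclusion is consistent with $\mathfrak b=\mathfrak s=\mathfrak c$, and with $\cov(\mathcal N)=\mathfrak c$ for arbitrarily large $\mathfrak c$. In these models, no monotone function recovers limits in probability from sample sequences.}
\end{quote}

\begin{quote}
{\small {\bf key-words}: measure-converging filter, rapid filter, medial limit, Laver property, Miller forcing\\
{\bf 2020 Mathematics Subject Classification}: {\bf 03E35}\ 03E17\ 28A20}
\end{quote}

\setcounter{section}{-1}
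\section{Introduction}

All filters in this paper are proper filters on $\omega$ containing the cofinite sets. We write $x\subseteq^* y$ if $x\setminus y$ is finite, and we identify $\pw(\omega)$ with the Cantor space. A set is \textit{null} if it is contained in a measurable set of measure zero.

A sequence that converges in probability has a subsequence that converges almost surely. The following notion asks for a single filter that can replace all of these subsequences.

\begin{defi}[{\cite[538A]{fremlin}}]\label{def:mc}
A filter $\cF$ is measure-converging if, for every probability space $(X,\Sigma,\mu)$ and all $E_n\in\Sigma$ with $\mu(E_n)\to1$, we have
\[\{n\in\omega: z\in E_n\}\in\cF\quad\text{for almost all }z\in X.\]
\end{defi}

There are two classical sources of such filters. The first is Mokobodzki's \textit{rapid} filters~\cite{mokobodzki}: those which contain, for each $g\in{}^\omega\omega$, a set $A$ with $|A\cap g(n)|\le n$ for all $n$. A rapid filter contains a set $A$ with $\sum_{n\in A}(1-\mu(E_n))<\infty$, so it is measure-converging by the Borel--Cantelli lemma. In particular, $Q$-points are measure-converging.

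The second source is \textit{medial limits} (see Meyer~\cite{meyer}). These are the universally measurable, finitely additive probabilities $\lambda:\pw(\omega)\to[0,1]$ that vanish on finite sets and satisfy
\[\int\lambda(x)\,d\mu(x)=\int\mu(\{x:n\in x\})\,d\lambda(n)\]
for all Borel probability measures $\mu$ on $\pw(\omega)$. By this identity, the filter $\{x:\lambda(x)=1\}$ is measure-converging. Medial limits exist if $\cov(\mathcal M)=\mathfrak c$ (see~\cite[538S]{fremlin}).

Neither source is available in \textsf{ZFC}. Miller~\cite{miller80} proved that the Laver model has no rapid filters, and Judah and Shelah~\cite{js} obtained models without rapid filters in which the continuum is large. Larson~\cite{larson} proved that the filter dichotomy makes every universally measurable filter meager, and therefore excludes medial limits. However, a measure-converging filter need be neither rapid nor measurable (see~\cite[538N]{fremlin}). Fremlin~\cite[538Z]{fremlin} poses the problem of showing that there may be no measure-converging filters at all. We know of no earlier solution.

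We solve this problem for a class of countable support iterations, which includes the one giving the Miller model, and for all their extensions by random reals. As a consequence, we determine the cardinals $\mathfrak x$ in Cicho\'n's diagram for which $\mathfrak x=\mathfrak c$ yields a measure-converging filter or a medial limit.

The proof does not use closure under intersections. It shows that in these models there is no coordinatewise monotone $L:{}^\omega[0,1]\to[0,1]$ such that $L(\langle X_n:n\in\omega\rangle)=X$ almost surely whenever $X_n\to X$ in probability. Functions that identify limits in this way were introduced by Simons~\cite{simons}, without the requirement of monotonicity. They exist under \textsf{CH} by \v St\v ep\'an~\cite{stepan}, and they are never Borel by Blackwell~\cite{blackwell}. We do not decide whether \textsf{ZFC} provides a non-monotone one.

Our method comes from the construction of a model with a unique $Q$-point by Halbeisen, Horvath and Shelah~\cite{hhs}, which refines the argument of~\cite{miller80}.\footnote{See~\cite{hho} and~\cite{ho} for subsequent work on the number of $Q$-points.} They reflect a given ultrafilter to an intermediate model. The Laver property of the tail of the iteration then covers a selector by a thin set that depends only on the next generic real. Finally, they confine this thin set to a ground model neighbourhood of the generic real, which a member of the ultrafilter avoids.

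In our setting there is no thin set to cover, since the witness to measure-convergence is a compact set of positive measure. We replace it by a sequence of finite families of finite sets and apply the Laver property to these. Away from the generic real, each family agrees with a closed set of positive measure from the ground model, and such a closed set meets every ultrafilter. The preliminary passage to an ultrafilter by a finite-to-one map follows Blass and Shelah~\cite{bs} and Blass and Laflamme~\cite{bl}. The idea of combining such a map with the non-measurability of ultrafilters is from~\cite{larson}.

\section{Definitions and Preliminaries}

We first isolate the property that will be refuted, and then collect the tools for the proof.

\begin{defi}
A Borel probability measure $\mu$ on $\pw(\omega)$ is vanishing if $\mu(\{x:n\in x\})\to0$. A family $\cS\subseteq\pw(\omega)$ is a limit test if it is closed under supersets and, for every vanishing $\mu$,
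\[x\notin\cS\ \text{ and }\ \omega\setminus x\in\cS\qquad\text{for $\mu$-almost all }x.\]
\end{defi}

Every measure-converging filter is a limit test: apply Definition~\ref{def:mc} to the events $E_n=\{x:n\notin x\}$. Likewise, a monotone function $L$ as in the introduction gives the limit test $\{x:L(\chi_x)=1\}$.

\begin{defi}
A family $\cS\subseteq\pw(\omega)$ is non-feeble if, for every partition of $\omega$ into finite intervals, some member of $\cS$ is disjoint from infinitely many of the intervals.
\end{defi}

Ultrafilters are non-feeble, as they contain the union of the even-numbered intervals or that of the odd-numbered ones. By Talagrand~\cite{talagrand}, a filter is non-feeble if and only if it is non-meager. An ultrafilter $\cU$ is a \textit{$P$-point} if for all $Y_0,Y_1,\ldots\in\cU$ there is $Y\in\cU$ with $Y\subseteq^*Y_n$ for all $n$. If $f$ is finite-to-one and $\cU$ is a $P$-point, then so is $f(\cU):=\{x:f^{-1}[x]\in\cU\}$.

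\begin{defi}
Miller forcing consists of the non-empty trees $p$ of strictly increasing finite sequences of positive integers in which every node has either one or infinitely many immediate successors, and every node has an extension of the second kind. It is ordered by inclusion.
\end{defi}

Let $\spl(p)$ be the set of nodes with infinitely many immediate successors. For $t\in\spl(p)$, put $\suc_p(t):=\{v:t^\frown v\in p\}$. For $v\in\suc_p(t)$, let $t^v$ be the shortest element of $\spl(p)$ that extends or equals $t^\frown v$. We write $\max t$ for the last entry of $t$, with $\max\emptyset:=0$. The generic real $m\in{}^\omega\omega$ determines the interval partition
\[I^m_k:=[m(k-1),m(k))\quad(k\in\omega),\qquad\text{where }m(-1):=0.\]

\begin{defi}
An extension $\W\supseteq\V$ has the Laver property over $\V$ if the following holds. Whenever $\langle F_k:k\in\omega\rangle\in\V$ is a sequence of finite sets and $d\in\W\cap\prod_kF_k$, there is $\sigma\in\V$ with $d(k)\in\sigma(k)$ and $|\sigma(k)|\le2^k$ for all $k$. A forcing notion has the Laver property if all of its generic extensions do.
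\end{defi}

\begin{fct}[{see~\cite{miller84},~\cite[Chapters 6 and 7]{bj}}]\label{fct:laver}
Miller forcing and Mathias forcing are proper and have the Laver property. A countable support iteration of proper forcing notions with the Laver property has the Laver property. Every $P$-point generates a $P$-point in the extension by Miller forcing.
\end{fct}

\begin{fct}[{see~\cite{abraham},~\cite{goldstern}}]\label{fct:iteration}
Assume \textsf{CH}, and let $\PP_{\omega_2}$ be a countable support iteration of proper forcing notions of size at most $\omega_1$. Then $\PP_{\omega_2}$ is proper and satisfies the $\omega_2$-c.c., and \textsf{CH} holds at every stage below $\omega_2$. A real present at a stage of uncountable cofinality is present at an earlier stage. Over each intermediate model, the tail is equivalent to a countable support iteration of the remaining iterands.
\end{fct}

For $I\subseteq\omega$ and an integer $l\ge2$, let $\nu_l$ denote the product measure on $\pw(I)$ that includes each point with probability $1/l$. The set $I$ will be clear from the context. A family of sets is \textit{hereditary} if it is closed under subsets.

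\begin{fct}[Harris~\cite{harris}]\label{fct:harris}
If $I$ is finite and $D_0,\ldots,D_n\subseteq\pw(I)$ are hereditary, then $\nu_l(\bigcap_{i\le n}D_i)\ge\prod_{i\le n}\nu_l(D_i)$.
\end{fct}

The last two facts are also known, but we prove them in the form needed. The first is a version of Sierpi\'nski's theorem that ultrafilters are not measurable. The second is the pruning argument of~\cite{bs}.

\begin{fct}\label{fct:sierpinski}
Let $\cU$ be an ultrafilter, let $I\subseteq\omega$ be cofinite, and let $K\subseteq\pw(I)$ be a Borel set with $\nu_l(K)>0$. Then $K\cap\cU\ne\emptyset$.
\end{fct}

\begin{proof}
By the zero-one law, the closure $K^*$ of $K$ under finite changes within $I$ has measure one. Colour the points of $I$ independently and uniformly with $l$ colours. Each colour class has distribution $\nu_l$, so there is a colouring all of whose classes lie in $K^*$. One of these classes lies in $\cU$, and a finite change of it lies in $K\cap\cU$.
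\end{proof}

\begin{fct}\label{fct:prune}
Let $p$ be a Miller condition and let $\cS$ be non-feeble. For $t\in\spl(p)$ and $v\in\suc_p(t)$, let $b(t,v)\subseteq\omega$ be finite and non-empty. Assume that $\min b(t,v)\to\infty$ as $v\to\infty$, for each fixed $t$. Then there are $q\le p$ and $A\in\cS$ such that
\[A\cap b(t,v)=\emptyset\quad\text{whenever }t\in\spl(p)\text{ and }t^\frown v\in q.\]
\end{fct}

\begin{proof}
Enumerate $\spl(p)$ as $\langle t_j:j\in\omega\rangle$. Recursively choose an interval partition whose $i$-th interval includes, for each $j\le i$, a set of the form $b(t_j,v)$. Let $A\in\cS$ be disjoint from infinitely many of these intervals. Then each $t\in\spl(p)$ has infinitely many successors $v$ with $A\cap b(t,v)=\emptyset$. Obtain $q$ by removing from $p$ every $t^\frown v$ with $A\cap b(t,v)\ne\emptyset$, together with its extensions.
\end{proof}

\section{Result}

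\begin{mainthm}
It is consistent that there are no measure-converging filters.

More precisely, let $\V$ satisfy \textsf{CH}, and let $\PP_{\omega_2}=\langle\PP_\xi,\dot Q_\xi:\xi\in\omega_2\rangle$ be a countable support iteration such that it is forced that
\begin{itemize}
\item[(i)] each $\dot Q_\xi$ is proper, has the Laver property, and has size at most $\omega_1$;
\item[(ii)] $\dot Q_\delta$ and $\dot Q_{\delta+1}$ are Miller forcing whenever $\operatorname{cf}(\delta)=\omega_1$.
\end{itemize}
If $G$ is $\PP_{\omega_2}$-generic over $\V$, then there is no limit test in $\V[G]$, nor in any extension of $\V[G]$ by a measure algebra.
\end{mainthm}

We treat $\V[G]$ first and return to measure algebras at the end. Suppose towards a contradiction that $\V[G]$ contains a limit test.

\begin{lem}\label{lem:normal}
If there is a limit test, then there is one that is non-feeble and closed upwards under $\subseteq^*$.
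\end{lem}

\begin{proof}
Given a limit test $\cS_0$, let
\[\cS:=\{x:\forall n\in\omega\ (x\setminus n\in\cS_0)\}.\]
This subfamily of $\cS_0$ is closed upwards under $\subseteq^*$. If $\mu$ is vanishing, then so is its image under $x\mapsto x\cup n$, for each $n$. Hence $\mu$-almost all $x$ satisfy $(\omega\setminus x)\setminus n\in\cS_0$ for all $n$. It follows that $\cS$ is a limit test.

Given an interval partition $\langle J_i:i\in\omega\rangle$, form a random set $x$ by including the whole of $J_i$ with probability $1/(i+2)$ and omitting it otherwise, independently for different $i$. The distribution of $x$ is vanishing, so almost surely $\omega\setminus x\in\cS$. By the second Borel--Cantelli lemma, $x$ almost surely includes infinitely many $J_i$. Thus $\cS$ is non-feeble.
\end{proof}

Fix such a limit test $\cS$ in $\V[G]$. The next two lemmas use only that $\cS$ is non-feeble and closed upwards under $\subseteq^*$.

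\begin{lem}\label{lem:reflect}
There are $\delta\in\omega_2$ of cofinality $\omega_1$ and $\cS_\delta\subseteq\cS$ such that $\cS_\delta\in\V[G_\delta]$ and $\V[G_\delta]\models$ ``$\cS_\delta$ is non-feeble''.
\end{lem}

\begin{proof}
Let $\dot\cS$ be a name for $\cS$, and let $p\in G$ force that it is non-feeble. Work in $\V$. For each $\xi\in\omega_2$, choose $\PP_\xi$-names $\dot\Pi_{\xi,i}$, $i\in\omega_1$, that are forced to enumerate the interval partitions of $\V[G_\xi]$. Choose nice $\PP_{\omega_2}$-names $\dot A_{\xi,i}$ such that $p$ forces $\dot A_{\xi,i}$ to be a member of $\dot\cS$ that is disjoint from infinitely many intervals of $\dot\Pi_{\xi,i}$.

By the $\omega_2$-c.c., there is $\gamma(\xi)\in\omega_2$ such that all the $\dot A_{\xi,i}$, $i\in\omega_1$, are $\PP_{\gamma(\xi)}$-names. Take $\delta\in\omega_2$ of cofinality $\omega_1$ closed under $\gamma$, and put
\[\cS_\delta:=\{\dot A_{\xi,i}[G_\delta]:\xi\in\delta,\ i\in\omega_1\}.\]
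This family is as required, since each interval partition of $\V[G_\delta]$ lies in some $\V[G_\xi]$ with $\xi\in\delta$.
\end{proof}

The Miller real at stage $\delta$ supplies a $P$-point. This step is the argument of~\cite{bl,bs}.

\begin{lem}\label{lem:ppoint}
In $\V[G_{\delta+1}]$, there are a finite-to-one $f\in{}^\omega\omega$ and a $P$-point $\cU$ such that $f^{-1}[X]\in\cS$ for every $X\in\cU$.
\end{lem}

\begin{proof}
Let $m$ be the Miller real added at stage $\delta$, and let $f(n):=k$ for $n\in I^m_k$. We claim that for each infinite $Y\subseteq\omega$ in $\V[G_\delta]$ there is $A\in\cS_\delta$ with $f[A]\subseteq^*f[Y]$.

Work in $\V[G_\delta]$, and let $p$ be a Miller condition. Write $y(n):=\min(Y\setminus n)$. Apply Fact~\ref{fct:prune} to $\cS_\delta$ and the intervals $b(t,v):=[v,y(\max t^v)]$, obtaining $q\le p$ and $A\in\cS_\delta$. Suppose that $m$ is a branch of $q$. Each value $m(k)$ beyond the stem of $p$ lies in $[v,\max t^v]$ for some $t\in\spl(p)$ and $v$ with $t^\frown v\subseteq m$. Therefore $A\cap[m(k),y(m(k))]=\emptyset$. So if $A$ meets $[m(k),m(k+1))$, then $y(m(k))<m(k+1)$, and $Y$ meets this interval too. The claim follows by density.

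Since $\V[G_\delta]$ satisfies \textsf{CH}, it contains a $P$-point $\cU_0$. By Fact~\ref{fct:laver}, $\cU_0$ generates a $P$-point $\cU_1$ in $\V[G_{\delta+1}]$. Let $\cU:=f(\cU_1)$. Given $X\in\cU$, take $Y\in\cU_0$ with $Y\subseteq f^{-1}[X]$, and take $A$ as in the claim. Then $f[A]\subseteq^*X$. As $f$ is finite-to-one, $A\subseteq^*f^{-1}[X]$, and hence $f^{-1}[X]\in\cS$.
\end{proof}

Over $\V[G_{\delta+1}]$, the rest of the iteration is Miller forcing followed by a forcing notion with the Laver property, by Facts~\ref{fct:laver} and~\ref{fct:iteration}. The following proposition therefore applies with $\W=\V[G_{\delta+1}]$. It does not require $\cU$ to generate an ultrafilter in the final model.

\begin{prp}\label{prp:main}
In a model $\W$ of \textsf{ZFC}, let $\cU$ be a $P$-point and let $\langle l_k:k\in\omega\rangle$ be a sequence of integers $l_k\ge2$. Let $m$ be a Miller real over $\W$, and let $\W'$ be a generic extension of $\W[m]$ with the Laver property over $\W[m]$.

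In $\W'$, let $\mu$ be the product measure on $\pw(\omega)$ that includes each $n\in I_k^m$ with probability $1/l_k$. Then $\{x:\exists Z\in\cU\ (Z\subseteq^*x)\}$ has outer $\mu$-measure one.
\end{prp}

\begin{proof}
Write $I_k$ for $I^m_k$. In $\W'$, fix a compact $K\subseteq\pw(\omega)$ with $\mu(K)>0$. By inner regularity, it suffices to find $Z\in\cU$ and $x\in K$ with $Z\subseteq^*x$. We first reduce this to a separate requirement on each interval $I_k$.

\begin{lem}\label{lem:finite}
In $\W'$, there is a sequence of hereditary families $D_k\subseteq\pw(I_k)$ such that
\begin{itemize}
\item[(a)] $\nu_{l_k}(D_k)\ge2^{-k\cdot2^{m(k-1)}}$ for all $k$;
\item[(b)] if $Z\cap I_k\in D_k$ for all but finitely many $k$, then $Z\subseteq^*x$ for some $x\in K$.
\end{itemize}
\end{lem}

\begin{proof}
For $r\subseteq[0,m(k-1))$, let $M_k(r)$ be the conditional $\mu$-probability of $K$ given that $x\cap[0,m(k-1))=r$. Put
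\[D_{k,r}:=\{s\subseteq I_k:M_{k+1}(r\cup s)\ge M_k(r)-2^{-k}\}.\]
We check that $d:=\nu_{l_k}(D_{k,r})$ is at least $2^{-k}$. If $M_k(r)\le2^{-k}$, then $d=1$. Otherwise, since $M_k(r)$ is the $\nu_{l_k}$-average of the numbers $M_{k+1}(r\cup s)\le1$, we have
\[M_k(r)\le d+(1-d)\bigl(M_k(r)-2^{-k}\bigr)\le d+M_k(r)-2^{-k}.\]

Let $D_k$ consist of those $s\subseteq I_k$ that are included, for every $r\subseteq[0,m(k-1))$, in some member of $D_{k,r}$. This is an intersection of $2^{m(k-1)}$ hereditary families, each of measure at least $2^{-k}$. Fact~\ref{fct:harris} gives~(a).

For (b), choose $k_0$ such that $2^{1-k_0}<\mu(K)$ and $Z\cap I_k\in D_k$ for all $k\ge k_0$. Choose $r_{k_0}\subseteq[0,m(k_0-1))$ with $M_{k_0}(r_{k_0})\ge\mu(K)$. Given $r_k$, choose $s_k\in D_{k,r_k}$ with $Z\cap I_k\subseteq s_k$, and put $r_{k+1}:=r_k\cup s_k$. Let $x:=\bigcup_{k\ge k_0}r_k$. Then $Z\subseteq^*x$, and
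\[M_k(r_k)\ge\mu(K)-\sum_{j\ge k_0}2^{-j}>0\qquad\text{for all }k\ge k_0.\]
Hence every neighbourhood of $x$ meets $K$, and $x\in K$ because $K$ is closed.
\end{proof}

The sequence of finite sets $\pw(\pw(I_k))$ belongs to $\W[m]$. By the Laver property, there is $\sigma\in\W[m]$ with $D_k\in\sigma(k)$ and $|\sigma(k)|\le2^k$ for all $k$. Let $C_k$ be the intersection of those members of $\sigma(k)$ that are hereditary subfamilies of $\pw(I_k)$ and satisfy the bound in~(a). Then $\langle C_k:k\in\omega\rangle\in\W[m]$ and $C_k\subseteq D_k$.

For a finite increasing sequence $t$ of length $k$, put $\theta(t):=2^{-k\cdot2^{k+\max t}}$. By Fact~\ref{fct:harris}, for every $k$,
\begin{equation}\tag{$*$}
C_k\subseteq\pw(I_k)\text{ is hereditary and }\nu_{l_k}(C_k)\ge\theta(m{\upharpoonright}k)>0.
\end{equation}
This lower bound does not depend on the right endpoint $m(k)$ of $I_k$. It therefore survives when we let $m(k)$ tend to infinity, as we do in the next proof.

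\begin{lem}\label{lem:local}
For every sequence $\langle C_k:k\in\omega\rangle\in\W[m]$ that satisfies $(*)$, there is $Z\in\cU$ such that $Z\cap I_k\in C_k$ for all but finitely many $k$.
\end{lem}

\begin{proof}
Work in $\W$, and let $p_0$ force $(*)$ for names $\dot C_k$, $k\in\omega$. We will find $q\le p_0$ and $Z\in\cU$ such that $q$ forces the conclusion.

First, we construct $p\le p_0$ and families $C(t,v)$ such that, for all $t\in\spl(p)$:
\begin{itemize}
\item[(1)] for each $v\in\suc_p(t)$, the subtree of $p$ consisting of the nodes comparable with $t^\frown v$ forces $\dot C_{|t|}=C(t,v)$;
\item[(2)] for each finite $s\subseteq\omega$, the truth value of ``$s\in C(t,v)$'' is the same for all but finitely many $v\in\suc_p(t)$.
\end{itemize}
This is done by fusion, starting at the first splitting node. At a splitting node $t$, strengthen the subtree through each $t^\frown v$ so that it decides the hereditarily finite set $\dot C_{|t|}$. By a diagonal argument, keep an infinite set of successors for which (2) holds. Then proceed to the first splitting node of each of the remaining subtrees.

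Fix $t\in\spl(p)$, and put $l:=l_{|t|}$. By $(*)$, $C(t,v)$ is a hereditary subfamily of $\pw([\max t,v))$ of $\nu_l$-measure at least $\theta(t)$. Let $C(t)$ be the family of those finite sets that belong to $C(t,v)$ for all but finitely many $v$, and let
\[K_t:=\{y\subseteq[\max t,\infty):\forall n\in\omega\ (y\cap n\in C(t))\}.\]
Fix $n>\max t$. By (2), for all large $v\in\suc_p(t)$,
\[C(t)\cap\pw([\max t,n))=C(t,v)\cap\pw([\max t,n)).\]
As $C(t,v)$ is hereditary, the right-hand side contains $s\cap n$ for each $s\in C(t,v)$. Its measure in $\pw([\max t,n))$ is therefore at least $\theta(t)$. Since $C(t)$ is hereditary too, $K_t$ is a decreasing intersection of clopen sets of measure at least $\theta(t)$. By Fact~\ref{fct:sierpinski}, we may choose
\[Y_t\in K_t\cap\cU.\]

For $v\in\suc_p(t)$, let $h(t,v)$ be the largest $n\le v$ with $Y_t\cap n\in C(t,v)$. Such an $n$ exists because $\emptyset\in C(t,v)$. Since $Y_t\in K_t$, we have $h(t,v)\to\infty$ as $v\to\infty$. Next, as $\cU$ is a $P$-point, there are $Y\in\cU$ and integers $g(t)\ge\max t$ such that
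\[Y\setminus g(t)\subseteq Y_t\qquad\text{for all }t\in\spl(p).\]
Define
\[b(t,v):=[h(t,v),g(t^v)].\]
Note that $h(t,v)\le v\le\max t^v\le g(t^v)$. Apply Fact~\ref{fct:prune} to $\cU$ and these intervals, obtaining $q\le p$ and $A\in\cU$. Let $Z:=Y\cap A\in\cU$.

Suppose that the generic real $m$ is a branch of $q$. Let $t_0\subsetneq t_1\subsetneq\cdots$ be the splitting nodes of $p$ along $m$, and put $v_j:=m(|t_j|)$. Then $t_{j+1}=t_j^{v_j}$, and $Z$ is disjoint from every $b(t_j,v_j)$. Let $k>|t_0|$. There are two cases.

\medskip
\noindent{\bf Case I.} $|t_j|<k<|t_{j+1}|$ for some $j$. Then $I_k\subseteq[v_j,\max t_{j+1}]\subseteq b(t_j,v_j)$, and so $Z\cap I_k=\emptyset\in C_k$.

\medskip
\noindent{\bf Case II.} $k=|t_j|$ for some $j\ge1$. Then $I_k=[\max t_j,v_j)$, and $C_k=C(t_j,v_j)$ by~(1). The set $Z$ is disjoint from both
\[[\max t_j,g(t_j)]\subseteq b(t_{j-1},v_{j-1})\qquad\text{and}\qquad[h(t_j,v_j),v_j]\subseteq b(t_j,v_j).\]
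Hence each element of $Z\cap I_k$ lies in $Y\setminus g(t_j)$ and is less than $h(t_j,v_j)$. It follows that
\[Z\cap I_k\subseteq Y_{t_j}\cap h(t_j,v_j)\in C_k.\]
Since $C_k$ is hereditary, $Z\cap I_k\in C_k$.
\end{proof}

Take $Z\in\cU$ as in Lemma~\ref{lem:local}. Since $C_k\subseteq D_k$, Lemma~\ref{lem:finite}(b) gives $x\in K$ with $Z\subseteq^*x$. This proves Proposition~\ref{prp:main}.
\end{proof}

We return to the limit test $\cS$ in $\V[G]$. Let $f$ and $\cU$ be as in Lemma~\ref{lem:ppoint}, and apply Proposition~\ref{prp:main} with $l_k=k+2$ and the Miller real added at stage $\delta+1$. If $Z\in\cU$ and $Z\subseteq^*x$, then $f^{-1}[Z]\subseteq^*f^{-1}[x]$, and so $f^{-1}[x]\in\cS$. Hence
\[\{x\subseteq\omega:f^{-1}[x]\in\cS\}\]
has outer $\mu$-measure one. On the other hand, $\mu$ is vanishing and $f$ is finite-to-one, so the image of $\mu$ under the continuous map $x\mapsto f^{-1}[x]$ is vanishing. As $\cS$ is a limit test, the displayed set is $\mu$-null. This contradiction shows that $\V[G]$ contains no limit test.

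The next lemma completes the proof of the {\sc Main Theorem}.

\begin{lem}\label{lem:random}
If there is no limit test, then every measure algebra forces that there is none.
\end{lem}

\begin{proof}
Let $\mathbb B$ be a measure algebra with strictly positive probability measure $\pi$. Suppose that a non-zero $b\in\mathbb B$ forces that $\dot\cS$ is a limit test. The ground model family $\cS:=\{x:b\Vdash\check x\in\dot\cS\}$ is closed under supersets. We show that it is a limit test.

Let $\mu$ be vanishing. The measure with the same values on clopen sets is vanishing in the extension. So for each $j$ there is a name $\dot O_j$ such that $b$ forces: $\dot O_j$ is open, $\mu(\dot O_j)\le2^{-j}$, and every $x\notin\dot O_j$ satisfies $x\notin\dot\cS$ and $\omega\setminus x\in\dot\cS$. For $x$ in the ground model, put
\[\varphi_j(x):=\pi\bigl(b\wedge\|\check x\in\dot O_j\|\bigr).\]
For $s\subseteq n$, let $N(s,n)$ be the basic open set $\{y:y\cap n=s\}$. Then $\varphi_j(x)$ is the increasing limit of $\pi(b\wedge\|N(x\cap n,n)\subseteq\dot O_j\|)$ as $n\to\infty$. Hence $\varphi_j$ is Borel, and
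\[\int\varphi_j\,d\mu=\lim_{n\to\infty}\sum_{s\subseteq n}\mu(N(s,n))\cdot\pi\bigl(b\wedge\|N(s,n)\subseteq\dot O_j\|\bigr)\le2^{-j}.\]
The inequality holds because, for each $n$, $b$ forces that the sets $N(s,n)$ included in $\dot O_j$ have total measure at most $2^{-j}$.

Thus $\inf_j\varphi_j(x)=0$ for $\mu$-almost all $x$. For each such $x$, the condition $b$ forces $\check x\notin\bigcap_j\dot O_j$, and therefore $x\notin\cS$ and $\omega\setminus x\in\cS$.
\end{proof}

We conclude with two consequences.

\begin{cor}
The Miller model contains no measure-converging filter. The non-existence of measure-converging filters is also consistent with each of the following:
\begin{itemize}
\item[(a)] $\mathfrak b=\mathfrak s=\mathfrak c=\omega_2$;
\item[(b)] $\cov(\mathcal N)=\mathfrak c$, with $\mathfrak c$ arbitrarily large.
\end{itemize}
For a cardinal $\mathfrak x$ among the ten in Cicho\'n's diagram, $\mathfrak x=\mathfrak c$ implies the existence of a measure-converging filter if and only if $\mathfrak x$ is $\add(\mathcal N)$, $\add(\mathcal M)$ or $\cov(\mathcal M)$. The same holds for medial limits.
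\end{cor}

\begin{proof}
The Miller model is obtained by using Miller forcing at every stage. For (a), use Mathias forcing at all stages not prescribed by (ii). A Mathias real is dominating and unsplit over the preceding model, and any $\omega_1$ reals of $\V[G]$ lie in an intermediate model. Hence $\mathfrak b=\mathfrak s=\mathfrak c=\omega_2$. For (b), force over the Miller model with the measure algebra of ${}^\kappa2$, where $\kappa=\kappa^\omega$.

If one of the three listed cardinals equals $\mathfrak c$, then $\cov(\mathcal M)=\mathfrak c$. So there is a medial limit by~\cite[538S]{fremlin}, and hence a measure-converging filter. Each of the other seven cardinals is at least as large as one of $\mathfrak b$, $\non(\mathcal N)$ and $\cov(\mathcal N)$. Since $\mathfrak s\le\non(\mathcal N)$, it equals $\mathfrak c$ in (a) or in (b).
\end{proof}

The second consequence recovers Larson's conclusion in each of the models $\V[G]$. This includes the model for (a), where the filter dichotomy fails because $\mathfrak u\ge\mathfrak d$ (see~\cite{bb}).

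\begin{cor}
In the model $\V[G]$ of the {\sc Main Theorem}, every universally measurable filter is meager.
\end{cor}

\begin{proof}
Suppose that $\cF$ is universally measurable and non-meager. Lemmas~\ref{lem:reflect} and~\ref{lem:ppoint} apply with $\cF$ in place of $\cS$. By Proposition~\ref{prp:main} with $l_k=2$, the filter $\{x:f^{-1}[x]\in\cF\}$ has outer $\nu_2$-measure one. As a continuous preimage of $\cF$, it is $\nu_2$-measurable, so it has measure one. Since complementation preserves $\nu_2$, this filter contains a set together with its complement, which is impossible.
\end{proof}

\end{document}
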